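\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\dist}{\operatorname{dist}}
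\newcommand{\half}{\lfloor n/2\rfloor}

\title{The classification of vertex-transitive quaternionic lattices in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, over all global fields, the maximal orders in definite quaternion algebras whose $S$-arithmetic groups can act transitively on the vertices of a product of Bruhat--Tits trees. In characteristic zero there are exactly $127$ types of such orders, in $123$ algebras. In positive characteristic there are two families over $\FF_q(t)$ and two sporadic algebras. This answers the finiteness and classification questions raised by Vast. We deduce the list of all commensurability classes of arithmetic subgroups of $\PGL_1(B)$ that contain a vertex-transitive lattice.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Review of known results}

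Let $B$ be a division quaternion algebra over a global field $K$, ramified at all places at infinity, and let $O$ be a maximal order. Let $T$ be a finite non-empty set of places at which $B$ splits, and put $S=\Ram(B)\cup T$. The elements of $\PGL_1(B)=B^\times/K^\times$ normalising $O_v$ for all $v\notin S$ form a cocompact lattice $\Gamma_O(S)$ in $\prod_{v\in T}\PGL_2(K_v)$. We ask when it is transitive on the vertices of the product of trees $\prod_{v\in T}\cT_v$.

This transitivity underlies the Ramanujan graphs of A. Lubotzky's book \cite{Lub}, and the groups acting regularly on products of trees (the \textbf{BMW groups}) of S. Mozes \cite{Moz} and of N. Rungtanapirom, J. Stix and A. Vdovina \cite{RSV}. These constructions use orders of class number one. J. Mendel and J. Yu \cite{MY} treated such orders over general number fields.

J. Vast \cite{Vast} found the exact condition. Let $V^K(O)$ be the set of places $v\notin\Ram(B)$ such that every $v$-neighbour of $O$ is conjugate to $O$. He proved that $\Gamma_O(S)$ is vertex-transitive if and only if $T\subseteq V^K(O)$, and he computed $V^K(O)$ under the hypothesis that it is non-empty. We call $O$ \textbf{transitive} if this hypothesis holds. Orders of type number one are transitive. Over number fields, the following is known from machine computations. In all counts, one field is fixed in each isomorphism class.

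\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(1)] \textup{(Kirschmer--Lorch \cite{KL}.)} Exactly $105$ totally definite quaternion algebras have type number one.
\item[(2)] \textup{(Vast \cite[\S3.4]{Vast}, using \cite{KL}.)} Exactly three totally definite quaternion algebras of type number two contain a transitive order. They are unramified at all finite places, their centres have discriminants $12$, $21$, $1125$, and both types are transitive.
\item[(3)] \textup{(Vast \cite[\S3.4]{Vast}.)} Over each of the nine other unstarred fields of Table \ref{table}, the totally definite algebra unramified at all finite places has exactly one transitive type.
\end{enumerate}
In (2) and (3), the stabilisers of the transitive orders are those of Table \ref{table}.
\end{theorem}

Over $\FF_q(t)$, a formula of E.-U. Gekeler \cite{Gek} shows that the algebra ramified at $\infty$ and at one irreducible polynomial $f$ has type number one exactly when $\deg f\le2$. For odd $q$, related class number one problems for ternary forms over $\FF_q[t]$ were studied by J. Bureau \cite{Bur}. Vast left open the finiteness of the set of transitive orders of larger type number, and considered a classification out of reach.

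Transitivity turns out to mean that the spinor type number of $O$ is one. Finiteness in characteristic zero can then be deduced from the theorem of A. Borel and G. Prasad \cite{BP}, but this gives no list. Y. Lin and J. Xue \cite{LX} recently gave a formula for spinor type numbers. The strictly stronger condition that stably free $O$-ideals be free was classified over number fields by Vign\'eras, Hallouin--Maire, Smertnig and Smertnig--Voight; see \cite{SV} and its references. Some of the orders found below also satisfy that condition.

\subsection{Main results and content of the paper}

Our first result decides the hypothesis of Vast's theorem in every case.

\begin{theoremA}[Theorems \ref{thm:nf} and \ref{thm:ff}]
The algebra $B$ contains a transitive maximal order if and only if one of the following holds.
\begin{enumerate}
\item[(1)] $K$ is a number field and $B$ is one of the $105$ algebras of type number one.
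\item[(2)] $K$ is one of the $18$ fields of Table \ref{table} and $B$ is unramified at all finite places.
\item[(3)] $K\simeq\FF_q(t)$ and the ramified places have degrees $(1,1)$ or $(1,2)$, or $(1,1,1,2)$ with $q=2$, or $(1,1,1,1)$ with $q=3$.
\end{enumerate}
In case (2), the transitive types are the $22$ listed in the table. In case (3), the type number is one.
\end{theoremA}

\begin{table}[ht]
\centering
\begin{tabular}{crl|crl|crl}
$n$&$d$&stabilisers&$n$&$d$&stabilisers&$n$&$d$&stabilisers\\ \hline
2&$12$&$D_{12},\ \Sym(4)$&2&$69$&$C_2$&4&$4752$&$\Sym(3)$\\
2&$21$&$D_6,\ \Alt(4)$&4&$1125$&$D_{30},\ \Alt(5)$&4&${}^*5125$&$\Sym(3)$\\
2&$24$&$D_4$&4&$2000$&$\Sym(4)$&4&${}^*9909$&$C_2$\\
2&$28$&$\Sym(3)$&4&$2304$&$D_8$&4&${}^*10512$&$C_2^2,\ C_2^2$\\
2&${}^*33$&$C_2^2$&4&$3600$&$D_5$&6&${}^*453789$&$\Alt(4)$\\
2&$60$&$C_2^2$&4&$4352$&$\Sym(3)$&6&${}^*1397493$&$C_2$
\end{tabular}
\caption{The transitive orders of type number $>1$. Each totally real field is determined by its degree $n$ and discriminant $d$. One stabiliser is given for each transitive type, and $|D_N|=2N$. The starred cases are absent from \cite{Vast}.}\label{table}
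\end{table}

A vertex-transitive lattice need not lie in any $\Gamma_O(S)$. Our second result removes this restriction. Call a subgroup of $\PGL_1(B)$ \textbf{$T$-arithmetic} if it is commensurable with $\Gamma_O(S)$.

\begin{theoremB}[Section \ref{sec:comm}]
Some $T$-arithmetic subgroup of $\PGL_1(B)$ is vertex-transitive on $\prod_{v\in T}\cT_v$ if and only if one of the following holds.
\begin{enumerate}
\item[(1)] $T\subseteq V^K(O)$ for one of the transitive orders $O$ of Theorem A.
\item[(2)] $B$ is unramified at all finite places, $K$ is $\QQ(\sqrt3)$, $\QQ(\sqrt{21})$ or $\QQ(\zeta_{15})^+$, and $T$ omits at least one place whose norm belongs to $\{2,3,11,23\}$, $\{3,5\}$ or $\{5,9,29,59\}$ respectively.
\end{enumerate}
\end{theoremB}

In particular, only the algebras of Theorem A can contain arithmetic BMW groups.

Section \ref{sec:prel} collects the results that we quote. Section \ref{sec:trans} contains the main idea: the stabiliser of a transitive order must contain almost all the torsion that is allowed locally, whereas a finite group of rotations has at most three classes of involutions. Sections \ref{sec:nf} and \ref{sec:ff} treat number fields and function fields, and Section \ref{sec:comm} proves Theorem B. In characteristic zero we rely on Theorem \ref{thm:known} and on standard tables of totally real fields. No further machine computation is needed.

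\section{Preliminaries}\label{sec:prel}

Our reference for quaternion algebras is \cite{Voight}.

\subsection{Maximal orders and trees}

If $K$ is a number field, it is totally real; let $R$ be its ring of integers and $n$ its degree. If $K$ is a function field, let $R$ be the ring of functions regular outside a fixed place $v_\infty\in\Ram(B)$, put $n=0$, and regard all non-zero elements as totally positive. Let $\cR$ be the set of non-Archimedean ramified places, including $v_\infty$, and let $r=|\cR|$. Then $n+r$ is even. We write $q_v$ for the norm of a place $v$.

The set $X$ of maximal $R$-orders is the vertex set of the restricted product of the trees $\cT_v$, $v\notin\Ram(B)$, and $\cT_v$ has degree $q_v+1$. The orbits of $G=\PGL_1(B)$ on $X$ are the \textbf{types}. The stabiliser $\Gamma_O$ of $O$ is finite. For a finite set $W$ of unramified places, a \textbf{$W$-cube} is a product of one edge of $\cT_w$ for each $w\in W$ and of one vertex of each other tree, with vertices in $X$.

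The reduced norm induces a homomorphism $\Nrd:G\to K^\times/K^{\times2}$, which we call the \textbf{norm}. One has $\dist_v(O,gO)\equiv v(\Nrd g)\bmod 2$.

\subsection{Spinor genera}

Let $C$ be the quotient of the narrow class group $\Cl^+(R)$ by the squares and the ramified prime ideals. We write it additively, denote by $[v]$ the class of $v$, and put $|C|=2^m$. Let $\Sigma$ be its class field. This is the largest elementary abelian $2$-extension of $K$ that is unramified at all non-Archimedean places and split at $\cR$.

Let $B_v^1$ be the group of elements of reduced norm one, and let $\widehat B^1$ be the restricted product of these groups over $v\notin\Ram(B)$. The orbits of $\widehat G=G\widehat B^1$ on $X$ are the \textbf{spinor genera}. Strong approximation gives
\begin{equation}\label{eq:sa}
\widehat G\,Q=GB_w^1\,Q\qquad\text{for every cube $Q$ and every $w\notin\Ram(B)$.}
\end{equation}
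Every totally positive element is a reduced norm, and the vertex orbits of $B_v^1$ are the two parts of the bipartite graph $\cT_v$. Hence $O$ and $O'$ lie in the same spinor genus if and only if $\sum_v\dist_v(O,O')[v]=0$. Thus $C$ acts simply transitively on the set of spinor genera, and passing to a $v$-neighbour translates by $[v]$.

We shall use the following consequence of the formula of Lin and Xue \cite[\S1]{LX}: \emph{if $K$ is a number field and $r\ge1$, all spinor genera contain the same number of types.}

\subsection{The mass formula}

Eichler's mass formula (see \cite[Chapter 26]{Voight}, and \cite{DVG} for function fields), written for types instead of ideal classes, reads
\[\sum_{O\in G\backslash X}\frac1{|\Gamma_O|}=2^{1-n}\,|\zeta_K(-1)|\prod_{v\in\cR}\frac{q_v-1}2 .\]
Here $\zeta_K$ is the Euler product over all non-Archimedean places. Suppose that $[v]\ne0$, and count the $G$-orbits of $v$-edges between the spinor genera $\cS$ and $\cS+[v]$, each weighted by the inverse of the order of its stabiliser. The result is $q_v+1$ times the mass of either spinor genus. So all spinor genera have the same mass
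\begin{equation}\label{eq:mass}
M=2^{1-n-m}\,|\zeta_K(-1)|\prod_{v\in\cR}\frac{q_v-1}2 .
\end{equation}
For a number field of discriminant $d$, the functional equation turns this into
\begin{equation}\label{eq:mass2}
M=2^{1-m}\,\frac{\zeta_K(2)\,d^{3/2}}{(4\pi^2)^n}\prod_{v\in\cR}\frac{q_v-1}2 .
\end{equation}

\subsection{Totally real fields}

Let $K$ be totally real, with root discriminant $\delta=d^{1/n}$, class number $h$ and regulator $\mathrm{Reg}$. Let $\rho$ and $\rho^+$ be the $2$-ranks of $\Cl(R)$ and $\Cl^+(R)$. We use the following facts.

\begin{enumerate}
\item[(F1)] The Armitage--Fr\"ohlich inequality: $\rho^+-\rho\le\half$ (see \cite{DV}).
\item[(F2)] Genus theory: if $K$ is a quadratic extension of a field of narrow class number one, ramified at $t$ prime ideals, then $\rho^+=t-1$ (see \cite[Chapter IV]{Gras}).
\item[(F3)] The Brauer--Siegel inequality at $s=3/2$ (see \cite[Chapter XVI, \S1]{Lang}):
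\[h\,\mathrm{Reg}\le\tfrac32\Bigl(\frac{\Gamma(3/4)}{2\pi^{3/4}}\Bigr)^n d^{3/4}\zeta_K(3/2).\]
Moreover, $\mathrm{Reg}>0.2$ by a theorem of E. Friedman \cite{Fri}.
\item[(F4)] From the tables of totally real fields \cite{VoiT,ET,BF}: one has $\delta>11.38$ if $n\ge8$, and $\delta>14$ if $n\ge10$. Cubic fields with $d<6000$ have $\rho\le1$. The only quartic fields with $\delta\le14$ and $h$ even are quadratic extensions of $\QQ(\sqrt5)$, of discriminants $21025$ and $32625$.
\end{enumerate}
The same tables supply the short lists of fields in Proposition \ref{prop:fields}. We also need an Odlyzko bound with local terms.

\begin{lemma}\label{lem:odl}
Let $E/K$ be an elementary abelian $2$-extension, unramified at all finite places, with $[E:\QQ]\ge N$. Let $0<y\le0.1$ and put
\[\lambda_v=4\log q_v\sum_k\frac{\exp(-y\,k^2\log^2q_v)}{q_v^k+1},\]
where $k$ runs over the positive multiples of the residue degree of $v$ in $E$. Then
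\[\log\delta\ge c-ay-\frac{2\sqrt\pi}{N\sqrt y}+\frac1n\sum_v\lambda_v\]
with $(c,a)=(3.108,\,4.208)$. If $E$ is totally real, this holds with $(c,a)=(4.108,\,7.498)$. If $q_v=2$, then $\lambda_v>0.45$, and $\lambda_v>1.6$ when $v$ splits completely in $E$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the proportion of real embeddings of $E$, and let $f(x)=\exp(-yx^2)$. Both $f$ and its Fourier transform are positive, and $E$ has root discriminant $\delta$. Poitou's unconditional inequality \cite{Poi} gives
\[\log\delta\ge\gamma+\log4\pi+\epsilon-\int_0^\infty(1-f(x))\Bigl(\frac1{\sinh x}+\frac{\epsilon}{2\cosh^2(x/2)}\Bigr)dx-\frac4N\int_0^\infty f+\frac1n\sum_v\lambda_v,\]
where $\gamma$ is Euler's constant. Since $1-f(x)\le yx^2$, the first integral is at most $y(\frac72\zeta(3)+\epsilon\frac{\pi^2}3)$. The resulting bound increases with $\epsilon$, and we take $\epsilon=0$ or $1$. For the last assertion, keep the term $k=2$, respectively the terms $k\le4$.
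\end{proof}

\section{Transitive orders}\label{sec:trans}

\subsection{The set \texorpdfstring{$V^K(O)$}{VK(O)}}

\begin{proposition}\label{prop:crit}
The following are equivalent: $O$ is transitive; the spinor genus of $O$ is a single type; $M\,|\Gamma_O|=1$. In that case $V^K(O)=\{v\notin\Ram(B):[v]=0\}$.
\end{proposition}

The last assertion is Vast's description of $V^K(O)$, and the use of strong approximation below follows his proof.

\begin{proof}
Let $w\in V^K(O)$. By connectedness, all vertices of the $w$-tree through $O$ are conjugate to $O$. Hence $\widehat GO=GO$ by \eqref{eq:sa}. Conversely, if $\widehat GO=GO$, a $v$-neighbour of $O$ is conjugate to $O$ exactly when $[v]=0$. Such places exist by Chebotarev's theorem. The equivalence with the third condition follows from the definition of $M$.
\end{proof}

\subsection{Torsion in the vertex stabilisers}

The next lemma is a form of the selectivity theorem of T. Chinburg and E. Friedman \cite{CF}. For the approach through subtrees, compare \cite{Are}.

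\begin{lemma}\label{lem:sel}
Let $g\in G\setminus\{1\}$ fix a maximal order, and assume that the quadratic extension $L=K(g)$ generated by a representative is separable.
\begin{enumerate}
\item[(1)] If $L\not\subseteq\Sigma$, then $g$ has a fixed point in every spinor genus. This is always the case when $r\ge1$.
\end{enumerate}
Assume now that $K$ is a number field and that $g$ has prime order $\ell$.
\begin{enumerate}
\item[(2)] If $v\nmid\ell$ and $g$ fixes two adjacent vertices of $\cT_v$, then $v$ splits in $L$.
\item[(3)] Suppose that $L\subseteq\Sigma$. If all places above $\ell$ split in $L$, the spinor genera containing a fixed point of $g$ form one orbit of $\Gal(\Sigma/L)$. Otherwise every spinor genus contains one.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed set of $g$ is a restricted product of subtrees $F_v\subseteq\cT_v$. The spinor genera that it meets therefore form an orbit of the subgroup $C_g$ generated by the classes $[v]$ with $|F_v|>1$. If $v$ splits in $L$, then $F_v$ is invariant under a split torus, so it is infinite. By Chebotarev's theorem, $C_g\supseteq\Gal(\Sigma/\Sigma\cap L)$. Places of $\cR$ split in $\Sigma$ but not in $L$, and (1) follows.

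In (2), the reduction of $g$ in $\PGL_2(\FF_{q_v})$ has order $\ell$, prime to $q_v$, and fixes a line. It has two distinct rational eigenvalues, and Hensel's lemma applies.

If $v\mid\ell$, then $|F_v|>1$ because $\ell\nmid q_v+1$. Together with (2), this determines $C_g$ and proves (3).
\end{proof}

Thus, if $O$ is transitive, $g$ is conjugate into $\Gamma_O$ except possibly in the first case of (3). To apply this to involutions, assume that the characteristic is not $2$, and define
\begin{align*}
H&=\{a\in K^\times/K^{\times2}: a\text{ is totally positive and $v(a)$ is even for all }v\notin\Ram(B)\},\\
A&=\{a\in H: -a\notin K_v^{\times2}\text{ for all }v\in\cR\}.
\end{align*}
The norm maps every stabiliser into $H$. For $a\in A$, the field $K(\sqrt{-a})$ embeds in $B$. The element $\sqrt{-a}$ defines an involution of norm $a$, and all such involutions are conjugate by the Skolem--Noether theorem. It fixes every maximal order containing the integers of $K(\sqrt{-a})$, since it is a scalar times a unit at each unramified place.

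\begin{lemma}\label{lem:inv}
One has $|H|=2^{r+m}$. If $A$ is non-empty, then $|A|\ge2^m$. If $r\ge1$ and $O$ is transitive, then $\Gamma_O$ has at least $|A|$ conjugacy classes of involutions.
\end{lemma}

\begin{proof}
Consider the valuation map $K^\times/K^{\times2}\to\bigoplus_{v\notin\Ram(B)}\FF_2$. By the unit theorem and the finiteness of the class group, the dimension of its kernel exceeds that of its cokernel by $n+r$. The totally positive classes have codimension $n$, so for the restricted map the difference is $r$. The restricted map has kernel $H$ and cokernel $C$.

Let $a\in A$. For each $v\in\cR$, choose a quadratic character $\chi_v$ of $K_v^\times$ with $\chi_v(-a)=-1$. The common kernel $H'$ of the $\chi_v$ in $H$ has at least $2^m$ elements, and $aH'\subseteq A$. The last assertion follows from Lemma \ref{lem:sel}(1).
\end{proof}

\section{Classification over number fields}\label{sec:nf}

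\begin{theorem}\label{thm:nf}
Over number fields, the transitive maximal orders are those of type number one and the $22$ types of Table \ref{table}.
\end{theorem}

By Proposition \ref{prop:crit}, a transitive order has type number one if and only if $m=0$. The theorem therefore follows from Theorem \ref{thm:known} and Propositions \ref{prop:ram}, \ref{prop:fields} and \ref{prop:new} below.

Each stabiliser is a finite subgroup of $\mathrm{SO}(3)$, so it has at most three conjugacy classes of involutions. If it has at least two, its order is divisible by $4$, by Sylow's theorem. An element of $G$ of order $N\ge3$ is represented by $1+\zeta_N$, and $\zeta_N+\zeta_N^{-1}\in K$. All cyclic subgroups of order $N\geq 3$ are thus conjugate.

\subsection{Algebras ramified at a finite place}

\begin{proposition}\label{prop:ram}
If $r\ge1$ and $B$ contains a transitive order, then $m=0$.
\end{proposition}

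The combination of regulator bounds with discriminant bounds for a class field, used in Step 4, goes back to \cite{CF86}.

\begin{proof}
If $m=1$, the result of Lin and Xue shows that $B$ has type number two, contrary to Theorem \ref{thm:known}(2). Assume that $j=m-1\ge1$, so that $n\ge2$.

\emph{Step 1: the basic inequalities.} Since $2^m>3$, Lemma \ref{lem:inv} forces $A=\emptyset$. In particular, no element of $H$ has odd valuation at all places of $\cR$. The product of the ramified primes is therefore not a square in $\Cl^+(R)$. As it is trivial in $C$, we get, with (F1),
\begin{equation}\label{eq:ranks}
\rho^+\ge j+2,\qquad\rho\ge j+2-\half .
\end{equation}
Let $b\le n$ be the number of places of norm $2$ in $\cR$. From $M\le1$ and \eqref{eq:mass2},
\begin{equation}\label{eq:up0}
\zeta_K(2)\,d^{3/2}\le2^{j+b}(4\pi^2)^n .
\end{equation}
Since $\zeta_K(2)\ge(4/3)^b$, it follows that
\begin{equation}\label{eq:up}
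\log\delta\le2.451+(0.463\,j+0.271\,b)/n .
\end{equation}
If $n=2$, then $d$ has at least $j+3$ prime factors by (F2), so $d\ge420\cdot11^{j-1}$. This contradicts \eqref{eq:up}, which gives $\log d\le5.444+0.463j$. From now on, $n\ge3$.

\emph{Step 2: the range $j\le3n$.} Apply Lemma \ref{lem:odl} to the class fields of $\Cl^+(R)$ and $\Cl(R)$ modulo squares, whose degrees are bounded below by \eqref{eq:ranks}. Take $y=(\sqrt\pi/(aN))^{2/3}$, which is less than $0.1$ when $N\ge16$. The local terms absorb the term in $b$ of \eqref{eq:up}, and we obtain
\begin{align*}
F_1(j)&:=7.1\,(2^{j+2}n)^{-2/3}+0.463\,j/n\ \ge\ 0.657,\\
F_2(j)&:=8.6\,(2^{j+2-\half}n)^{-2/3}+0.463\,j/n\ \ge\ 1.657,
\end{align*}
the second provided that $2^{j+2-\half}n\ge16$. Both functions are convex in $j$, and
\[\begin{array}{lll}
F_1(1)<0.62\ \ (n\ge6),&F_1(2)<0.57\ \ (n=5),&F_1(n)<0.56\ \ (n\ge5),\\
F_2(n)<0.76\ \ (n\ge5),&F_2(2)<1.59\ \ (n=3,4),&F_2(3n)<1.44\ \ (n\ge3).
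\end{array}\]
So either $j=1$ and $3\le n\le5$, or $j>3n$.

\emph{Step 3: the case $j=1$.} If $n=3$, then $d<6000$ by \eqref{eq:up} and $\rho\ge2$ by \eqref{eq:ranks}, contrary to (F4). Let $n\in\{4,5\}$. Lemma \ref{lem:odl} with $E=\Sigma$ and $y=0.1$ gives
\[\log\delta\ge2.687+(1.6\,b-2.803)/n .\]
Comparison with \eqref{eq:up} yields $b\le1$, and then $\log\delta<2.635<\log14$. Since $\rho\ge1$, there is a totally real field of degree $2n$ with root discriminant $\delta$. By (F4), $n=4$ and $d$ is $21025=5^2\,29^2$ or $32625=3^2\,5^3\,29$. At most three prime ideals ramify in $K/\QQ(\sqrt5)$, so $\rho^+\le2$ by (F2). This contradicts \eqref{eq:ranks}.

\emph{Step 4: the range $j>3n$.} By (F1), the maximal totally real subfield of $\Sigma$ has degree at least $2^{m-\half}n\ge3072$. Lemma \ref{lem:odl} for this field, with $y=0.002$, gives
\begin{equation}\label{eq:low}
\log d\ge4.06\,n+\sum_v\lambda_v .
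\end{equation}
Put $\kappa_v=\log\bigl((1-q_v^{-2})/(1-q_v^{-3/2})\bigr)$, so that $\sum_v\kappa_v=\log(\zeta_K(3/2)/\zeta_K(2))$. Combining (F3) with $h\ge2^{j+2-\half}$ and \eqref{eq:up0}, we get
\begin{equation}\label{eq:reg}
\mathrm{Reg}\le\tfrac38\,2^{\half+b}\,(10.26)^n\,d^{-3/4}\exp\Bigl(\sum_v\kappa_v\Bigr).
\end{equation}
For $q=q_v$ one has
\[\kappa_v\le\frac1{\sqrt q\,(q+\sqrt q+1)}\le\frac{\sqrt q}{q^2+1}.\]
If $q\le100$, the term $k=2$ of $\lambda_v$ gives $\frac34\lambda_v\ge2.5\log q/(q^2+1)\ge\kappa_v$. For the $b$ ramified places of norm $2$, we even have $\frac34\lambda_v>1.2>\kappa_v+\log2$. The places with $q>100$ contribute at most $n\sum_{k>100}k^{-3/2}\le0.2n$ to $\sum\kappa_v$. Hence \eqref{eq:low} and \eqref{eq:reg} imply
\[\mathrm{Reg}\le\tfrac38\,2^{\half}\bigl(10.26\,e^{0.2-3.045}\bigr)^n<\tfrac38\,2^{\half}(0.6)^n<0.2,\]
which contradicts (F3).
\end{proof}

\subsection{Algebras unramified at the finite places}

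Now let $r=0$. Then $n$ is even, $m=\rho^+$, $A=H$, and every totally imaginary quadratic extension of $K$ embeds in $B$.

\begin{lemma}\label{lem:k}
Let $O$ be transitive and $m\ge1$. Then $m\le2$, the number $k=2^{-m}|\Gamma_O|$ is an integer, and
\begin{equation}\label{eq:k}
2k\,\zeta_K(2)\,d^{3/2}=(4\pi^2)^n .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $3\mid k$, unless $\sqrt{-3}\in K_v$ for all $v\mid3$, in which case $3^{n/2}\mid d$;
\item[(b)] if $\sqrt5\in K$, then $5\mid k$, unless $4\mid n$ and $5^{3n/4}\mid d$;
\item[(c)] if $K$ has a unit of norm $-1$, then $2\mid k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set of $a\in H$ with $\sqrt{-a}\in\Sigma$. The square classes $c$ with $\sqrt c\in\Sigma$ form a group of order $2^m$, and at most half of them are totally negative. So $|U|\le2^{m-1}$. By Lemma \ref{lem:sel}(1), $\Gamma_O$ has at least $|H\setminus U|\ge2^{m-1}$ classes of involutions. Thus $m\le2$ and $2^m$ divides $|\Gamma_O|$. Equation \eqref{eq:k} is the condition $M|\Gamma_O|=1$.

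For (a) and (b), apply Lemma \ref{lem:sel} to $\zeta_\ell$, with $\ell=3$ or $5$. Either $\ell\mid k$, or $\zeta_\ell\in K_v$ for all $v\mid\ell$. In the second case all ramification indices above $\ell$ are multiples of $\ell-1$, which gives the conditions on $n$ and $d$.

If $a\in U$, every unit is a local norm from $K(\sqrt{-a})$ at all finite places. By Hilbert reciprocity, it is negative at an even number of real places. In case (c) we therefore have $U=\emptyset$. Then $\Gamma_O$ has at least $2^m$ classes of involutions, so $m=1$ and $4$ divides $|\Gamma_O|$.
\end{proof}

\begin{proposition}\label{prop:fields}
If $r=0$, $m\ge1$ and $B$ contains a transitive order, then $K$ appears in Table \ref{table}.
\end{proposition}

\begin{proof}
Equation \eqref{eq:k} gives $\delta<11.6$, and $\delta<11$ if $n=8$. Thus $n\le6$ by (F4). It also gives the following upper bounds on $d$.
\[\begin{array}{c|rrrrr}
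&k\ge1&k\ge2&k\ge3&k\ge5&k\ge6\\\hline
n=2&84&53&40&28&25\\
n=4&11390&7180&5480&3900&3450\\
n=6&1531000&965000&736000&524000&464000
\end{array}\]

\emph{Degree $2$.} By (F2), $d$ has at least two prime factors. By (a), either $d\le40$ or $3\mid d$. The only candidates outside Table \ref{table} are $40$ and $57$. For $d=40$, the unit $3+\sqrt{10}$ has norm $-1$, so $6\mid k$. For $d=57$, the number $-19$ is not a square modulo $3$, so $3\mid k$. Both contradict the bounds.

\emph{Degree $4$.} By (a), either $d\le5480$ or $9\mid d$. There are $29$ such fields with $d\le11390$. Nine are in Table \ref{table}, and we exclude the other twenty.
\begin{itemize}
\item $d=725$, $1600$, $2048$, $2225$, $2525$, $2624$, $4205$, $4225$, $4525$, $4913$. Each is a quadratic extension of $\QQ(\sqrt p)$, for some $p\in\{2,5,17,29\}$, ramified at a single prime ideal. So $m=0$ by (F2).
\item $d=1957$, $2777$. Here $B$ has type number one \cite[Appendix, nos.\ 94 and 98]{Vast}.
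\item $d=3981$. The field is generated by a root $\alpha$ of $X^4-X^3-4X^2+2X+1$, and $1-\alpha$ has norm $-1$. By (a) and (c), $6\mid k$.
\item $d=4400$, $5225$, $9225$, $11025$. These fields contain $\sqrt5$, and $5\mid k$ by (b).
\item $d=7056$, $9792$. The fields are $\QQ(\sqrt3,\sqrt7)$ and $\QQ(\sqrt{15+6\sqrt2})$. The first has the completion $\QQ_3(\sqrt3)$. The second has residue field $\FF_9$ at $3$, in which $-(5+2\sqrt2)$ is not a square. In both cases $3\mid k$ by (a).
\item $d=7488$. Here $k=1$, so $\zeta_K(2)>1.87$ by \eqref{eq:k}. But $K$ is a quadratic extension of $F=\QQ(\sqrt3)$ in which the place of norm $2$ ramifies. As $\zeta_F(-1)=1/6$, we get $\zeta_K(2)\le\frac34\zeta_F(2)^2<1.84$.
\end{itemize}

\emph{Degree $6$.} By (a), either $d\le736000$ or $27\mid d$. There are $13$ such fields with $d\le1531000$. Two are in Table \ref{table}, and we exclude the other eleven.
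\begin{itemize}
\item $d=300125$, $371293$, $434581$, $703493$, $820125$, $1292517$, $1528713$. Each is a quadratic extension of the cyclic cubic field of conductor $7$, $9$ or $13$, ramified at a single prime ideal. So $m=0$ by (F2).
\item $d=485125$, $722000$. These fields contain $\sqrt5$, so $15\mid k$ by (a) and (b). Then \eqref{eq:k} gives $d<252000$.
\item $d=592661$. The field is defined by $X^6-X^5-5X^4+4X^3+5X^2-2X-1$, whose roots have norm $-1$. By (a) and (c), $6\mid k$.
\item $d=1259712$. The field is $\QQ(\zeta_{36})^+$, whose place above $3$ is inert in $K(\sqrt{-3})=K(\sqrt{-1})$. By (a), $3\mid k$.\qedhere
\end{itemize}
\end{proof}

\subsection{The six remaining fields}

\begin{proposition}\label{prop:new}
Over the six starred fields, the transitive types with $r=0$ are those of Table \ref{table}.
\end{proposition}

\begin{proof}
For each field we shall check two statements, with $\ell$ and $N$ as below.
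\begin{enumerate}
\item[(i)] $K(\zeta_\ell)/K$ is quadratic and all places above $\ell$ split in it.
\end{enumerate}
Then $K(\zeta_\ell)\subseteq\Sigma$. By Lemma \ref{lem:sel}(3), exactly half of the spinor genera contain no point fixed by an element of order $\ell$. Let $\cS$ be one of them.
\begin{enumerate}
\item[(ii)] $|\Gamma_O|$ divides $N$ for all $O\in\cS$.
\end{enumerate}
\[\begin{array}{c|cccccc}
d&33&5125&9909&10512&453789&1397493\\\hline
\ell&3&5&3&3&7&3\\
N&4&6&2&2^m&12&2\\
NM/\zeta_K(2)\text{ is less than}&0.49&0.91&0.82&0.89&0.97&0.88
\end{array}\]
The last row comes from \eqref{eq:mass2} and from the equality $m=1$ for $d\ne10512$, proved below. For $d=33$ we have $\zeta_K(2)\le\zeta(2)^2<3$. For the other fields, the descriptions below show that the Euler factors above $2$ and $3$ have product less than $1.13$. The remaining factors have product at most $(\pi^2/9)^6<1.74$. So $NM<2$ in all cases.

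By (ii), $NM$ is a sum of positive integers, one for each type in $\cS$. Hence $\cS$ is a single type, with $|\Gamma_O|=N$. Since $\ell\nmid N$, Proposition \ref{prop:crit} shows that the other half of the spinor genera contains no transitive order. There are thus exactly $2^{m-1}$ transitive types.

It remains to prove (i) and (ii) and to compute $m$. In these fields, the only odd prime orders of elements of $G$ are $3$ and $\ell$. If $2$ is unramified in $K$, no stabiliser contains an element of order $4$, because its norm would be $2\notin H$.

\emph{The field $\QQ(\sqrt{33})$.} Here $m=1$, and (i) holds because $-11\equiv1\bmod3$. The stabilisers in $\cS$ have exponent at most $2$, so they embed in $C_2^2$.

\emph{The field of discriminant $10512$.} It is generated over $F=\QQ(\sqrt3)$ by a root $\alpha$ of $X^2-\sqrt3X-(2+\sqrt3)$. The places above $2$ and $3$ have norms $4$ and $9$, so they split in $K(\zeta_3)=K(\sqrt{-1})$. The elements $\zeta_3$ and $\sqrt{-1}$ fix a common order, namely any order of $X$ containing $\zeta_{12}$. By Lemma \ref{lem:sel}(3), the stabilisers in $\cS$ are $2$-groups without involutions of norm $1$. They embed in $H$, which proves (ii).

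In particular a transitive order exists, and $m\le2$ by Lemma \ref{lem:k}. The units $2+\sqrt3$ and $2+\alpha$ are totally positive. The first is not a square in $K$, and it is the norm of the second to $F$. They are therefore independent in $H$, and $m=2$.

\emph{The other four fields.} We first check (i), that $m=1$, and that $2$ is inert in $K$.
\begin{itemize}
\item $d=5125$. Let $\varphi=(1+\sqrt5)/2$. The field is defined over $\QQ(\sqrt5)$ by $X^2-\varphi X-(3+2\varphi)$, which is irreducible modulo $2$. Its discriminant is $(2+\varphi)(6+\varphi)$, with factors of norms $5$ and $41$, so $m=1$ by (F2). One has $K(\zeta_5)=K(\sqrt{-6-\varphi})$, and $-6-\varphi\equiv1\bmod\sqrt5$.
\item $d=9909$. The field is generated by a root $\alpha$ of $X^4-6X^2-3X+3$, which is irreducible modulo $2$ and Eisenstein at $3$. The identity $\alpha^4=-3(1-\alpha-2\alpha^2)$ gives (i). With the roots in increasing order, the units $1+\alpha$ and $1-3/\alpha^2$ have signs $(-,-,+,+)$ and $(+,-,-,+)$. Together with $-1$, they generate eight signatures. Since $\delta<10$, (F4) applied to the Hilbert class field gives $h=1$. Thus $m=1$.
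\item $d=453789$. The field is $\QQ(\zeta_{21})^+$. The prime $2$ is inert, the place above $3$ has norm $27$, and the place above $7$ splits in $K(\zeta_7)=K(\zeta_3)$. By (F2) over $\QQ(\zeta_7)^+$, $m=1$.
\item $d=1397493$. Let $\beta^3-3\beta+1=0$. The field is defined over $\QQ(\beta)=\QQ(\zeta_9)^+$ by $X^2-X-(5-3\beta)$, which is irreducible modulo $2$. Its discriminant is $3(7-4\beta)$, and $7-4\beta$ has norm $71$, so $m=1$ by (F2). One has $K(\zeta_3)=K(\sqrt{4\beta-7})$, and $4\beta-7\equiv1$ modulo the unique place above $3$.
\end{itemize}
In these four cases $\Sigma=K(\zeta_\ell)=K(\sqrt{-a})$ for some $a\in H$. As $K(\sqrt{-1})/K$ is ramified at $2$, we have $H=\{1,a\}$. The prime $2R$ is trivial in $C$, so it splits in $\Sigma$. The elements $\sqrt{-a}$ and $\zeta_\ell$ have a common fixed point. By Lemma \ref{lem:sel}(3), every involution fixing a point of $\cS$ has norm $1$.

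An element of order $6$ has a cube of norm $3\notin K^{\times2}$. An element of order $9$ can only occur for $d=1397493$, where $\ell=3$. So all elements of $\Gamma_O$, for $O\in\cS$, have order at most $3$. Thus $\Gamma_O$ embeds in $\Sym(3)$ or $\Alt(4)$. This proves (ii) for $\ell=7$.

For $\ell\in\{3,5\}$, we must exclude a subgroup $C_2^2$. It would be generated by anticommuting elements $i,j$ with $i^2=j^2=-1$. These generate a maximal order at every odd place, so they have a single common fixed vertex there. As $[2R]=0$, all their common fixed points in $X$ lie in $\cS$. But $i$ and $j$ belong to a binary tetrahedral subgroup of $B^\times$, and to a binary icosahedral subgroup if $\sqrt5\in K$. That finite group lies in a maximal order and contains an element of order $\ell$, which contradicts the definition of $\cS$.
\end{proof}

\section{Classification over global function fields}\label{sec:ff}

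\begin{theorem}\label{thm:ff}
In positive characteristic, $B$ contains a transitive order if and only if it is as in Theorem A(3). These algebras have type number one.
\end{theorem}

\begin{proof}
Let $K$ have constant field $\FF_q$, genus $g$ and $L$-polynomial $P$. Then
\[\zeta_K(-1)=\frac{P(q)}{(q-1)(q^2-1)},\qquad P(q)\equiv1\bmod q,\qquad P(q)\ge(q^{3/2}-1)^{2g},\]
the inequality being a consequence of Weil's theorem. The group $C$ is a quotient of the divisor class group modulo $2$, so $m\le2g+1$. If $g=0$, then $m=1$ exactly when all ramified places have even degree.

Put $u=q+1$ if all ramified places have odd degree, that is, if $K\FF_{q^2}$ embeds in $B$. Put $u=1$ otherwise. The number
\[Z=\frac u{q+1}\prod_{v\in\cR}\frac{q_v-1}{q-1}\]
is an integer. It equals $1$ if the degrees are $(1,\dots,1)$ or $(1,\dots,1,2)$, and it is at least $q+1$ otherwise. Formula \eqref{eq:mass} becomes $uM=2^{1-r-m}P(q)Z(q-1)^{r-2}$.

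\emph{Necessity.} Let $O$ be transitive. If $u=q+1$, apply Lemma \ref{lem:sel}(1) to a generator of $\FF_{q^2}^\times$. It follows that $u$ always divides $|\Gamma_O|$, so all factors are integers in
\begin{equation}\label{eq:ff}
\frac{|\Gamma_O|}u\cdot P(q)\cdot Z\cdot(q-1)^{r-2}=2^{r+m-1}.
\end{equation}

If $q$ is even, the last three factors are odd, hence equal to $1$. So $g=0$, $Z=1$, and either $r=2$ or $q=2$. Since $\FF_2(t)$ has only three places of degree one, we obtain the listed cases.

Let $q$ be odd. Then $17^g\le P(q)\le2^{m+1}\le4^{g+1}$, so $g=0$. Every subset of $\cR$ of even total degree is now the set of places at which some element of $H$ has odd valuation. If $m=1$, this gives $A\ne\emptyset$, so $\Gamma_O\ne1$ by Lemma \ref{lem:inv}. But in that case $u=1$ and $Z\ge4$, and \eqref{eq:ff} forces $\Gamma_O=1$. Hence $m=0$. Now \eqref{eq:ff} gives $Z=1$, and either $r=2$ or $q=3$. As $\FF_3(t)$ has four places of degree one, $r\le4$.

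It remains to exclude $q=3$ with degrees $(1,1,1,2)$, where $|\Gamma_O|$ would be $2$. For each $v\in\cR$ of degree one, take $a\in H$ with odd valuation exactly at the three other ramified places. Since $-1$ is not a square in $K_v$, one of $\pm a$ lies in $A$. So $|A|\ge3$, contrary to Lemma \ref{lem:inv}.

\emph{Sufficiency.} In the listed cases, $m=0$ and $M=2^{1-r}(q-1)^{r-2}/u$. It is enough to show that $|\Gamma_O|\le1/M$. Fix $v_0\in\cR$ of degree one, and let $\nu:G\to\FF_2^{r-1}$ record the parities of the valuations of the norm at the other ramified places.

An element of $\Gamma_O\cap\ker\nu$ has a norm of even valuation everywhere, hence a representative with constant reduced norm. That representative lies in $O$ and is integral at $v_\infty$. The elements with these two properties form a finite ring without zero divisors. This ring is $\FF_q$ or $\FF_{q^2}$, and the latter requires $u=q+1$. Thus $|\Gamma_O|\le2^{r-1}u$, which settles the cases $r=2$ and $q=2$.

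For $q=3$ and $r=4$ we have $M=1/8$. Let $\mathfrak P$ be the maximal ideal of the valuation ring of $B_{v_0}$, and consider the map
\[\theta:G\to B_{v_0}^\times/K_{v_0}^\times(1+\mathfrak P).\]
The target has order $2(q+1)=8$, and the kernel lies in a pro-$3$ group. In characteristic $3$, the group $G$ has no element of order $3$, since $x^3\in K$ implies $x\in K$. So $\theta$ is injective on $\Gamma_O$.
\end{proof}

\begin{corollary}
For the two algebras with $r=4$, the group $\Gamma_O(S)$ has a normal BMW subgroup of index $8$, for every $T$. For $q=3$ this subgroup is torsion-free.
\end{corollary}

\begin{proof}
The map $\nu$ for $q=2$, and the map $\theta$ for $q=3$, is bijective on $\Gamma_O$. Its kernel in $\Gamma_O(S)$ is therefore a complement to the vertex stabiliser. We saw that $\ker\theta$ is torsion-free.
\end{proof}

\section{Commensurability classes of vertex-transitive lattices}\label{sec:comm}

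An arithmetic lattice may stabilise a cube in the trees outside $T$ without fixing any of its vertices. The following lemma passes from cubes to their faces.

\begin{lemma}\label{lem:cubes}
Let $W$ be a finite set of unramified places. Let $Y\subseteq X$ be the union of the spinor genera in one orbit of $\langle[w]:w\in W\rangle$. Assume that $G$ is transitive on the $W$-cubes in $Y$. Then, for every $W'\subseteq W$, the groups $G$ and $\widehat G$ have the same orbits on the $W'$-cubes in $Y$.
\end{lemma}

\begin{proof}
We use descending induction. Assume the statement for $W'\cup\{w\}$, and let $f$ be a $G$-invariant real function on the $W'$-cubes in $Y$. To each $(W'\cup\{w\})$-cube, attach the sum of the values of $f$ on its two $W'$-faces. This function is $G$-invariant, hence $B_w^1$-invariant. As $B_w^1$ is transitive on the edges of $\cT_w$, the sum $f(x)+f(x')$ is the same for all edges $\{x,x'\}$ of a given $w$-tree of $W'$-cubes. So $f$ takes equal values at even distance in that tree, and is $B_w^1$-invariant. By \eqref{eq:sa}, it is $\widehat G$-invariant.
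\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Lambda$ be $T$-arithmetic and vertex-transitive. It has a finite orbit in the restricted product of the trees outside $T$. It therefore stabilises a vertex or an edge in each of them, and the base vertex in almost all. Choose a $W$-cube $Q$, with $W\cap T=\emptyset$, whose components outside $T$ are stabilised by $\Lambda$. Let $O$ be a vertex of $Q$, and let $Y$ be the union of the spinor genera meeting $Q$.

For $v\in T$ we have $B_v^1Q\subseteq\Lambda Q$, so $\widehat GQ=GQ$ by \eqref{eq:sa}. Every $W$-cube in $Y$ has a vertex in $\widehat GO$, and the stabiliser of $O$ in $\widehat B^1$ is transitive on the $W$-cubes at $O$. Hence $G$ is transitive on the $W$-cubes in $Y$. By Lemma \ref{lem:cubes} with $W'=\emptyset$, every order in $Y$ is transitive. If $[v]=0$ for all $v\in T$, we are in case (1).

Otherwise, take $v\in T$ with $[v]\ne0$. The $v$-neighbours of $O$ are vertices of cubes in $\Lambda Q$, so they lie in $Y$. Thus $Y$ contains at least two transitive types, and $[w]\ne0$ for some $w\in W$. By Theorem A, $K$ is a number field, $r=0$, and $d$ is $12$, $21$, $1125$ or $10512$. By Lemma \ref{lem:cubes} with $W'=\{w\}$, the $w$-edges at $O$ are conjugate under $G$. Their two ends have different types, so they are conjugate under $\Gamma_O$. Therefore $q_w+1$ divides $|\Gamma_O|$, which is $24$, $12$, $60$ or $4$ respectively. The last field has no place of norm $3$. In the other three, the places satisfying this condition are those listed in (2). As $w\notin T$, we are in case (2).

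Conversely, in case (1) the group $\Gamma_O(S)$ is vertex-transitive. In case (2), let $w\notin T$ be one of the listed places. It is inert in $\Sigma$, which is $\QQ(\zeta_{12})$, $\QQ(\sqrt{-3},\sqrt{-7})$ or $\QQ(\zeta_{15})$. So every $w$-edge joins the two types of $B$. We claim that some stabiliser $\Gamma_O$ has a subgroup of order $q_w+1$ acting freely on the $w$-neighbours of $O$. By Lemma \ref{lem:sel}(2), it suffices that $w$ be non-split in $K(g)$ for each element $g$ of prime order in that subgroup.

The rotations of the stabilisers $D_{12}$, $D_6$ and $D_{30}$ lie in $\Sigma^\times/K^\times$. They provide the subgroup except when $(d,q_w)$ is $(12,23)$, $(21,3)$ or $(1125,59)$. In these cases take $\Sym(4)$, $C_2^2\le\Alt(4)$ and $\Alt(5)$ respectively. Their elements of odd prime order generate $\Sigma$. Their involutions generate $K(\sqrt{-1})$, or possibly $K(\sqrt{-2})$ in the first case, where $H=\{1,2\}$. Now $-1$ is not a square modulo $23$, $3$ or $59$, and $-2$ is not a square modulo $23$. This proves the claim.

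It follows that $G$ is transitive on all $w$-edges of $X$. Fix one of them, and let $\Lambda$ be the subgroup of $G$ stabilising its components outside $T$. Then $\Lambda$ is $T$-arithmetic and is transitive on the vertices of $\prod_{v\in T}\cT_v$.
\end{proof}

\end{document}
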